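\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\title{Instability of time-dependent scalar hair beyond spherical symmetry\\ in shift-symmetric Horndeski theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical black holes with linearly time-dependent scalar hair and a constant kinetic term $X$ are known to be unstable or strongly coupled. We remove the assumptions of spherical symmetry and of constant $X$. In the Horndeski theories with shift and reflection symmetries, we derive the short-wavelength dispersion relation in closed form on any background with a timelike scalar gradient, together with stability conditions that do not depend on the time coordinate. Under standard falloff conditions and a nondegeneracy condition on the Lagrangian, we show that every stationary, asymptotically flat solution with positive mass and with $X$ tending to a positive constant has a ghost, a gradient instability, or an identically vanishing sound speed. This includes black holes of any spin and the exteriors of stars. For constant $X$ we also cover de Sitter asymptotics, and show that stability fails on the black hole horizon itself.
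\end{abstract}
\maketitle

\section{Introduction}

Black holes are among the best places to test gravity, and a theory that adds a scalar field to the metric must say whether they carry that field as hair. The question is pressing when the scalar is meant to describe dark energy. Such a field evolves with cosmic time, and a black hole has to accommodate this evolution.

In the Horndeski theories~\cite{Horndeski,KYY} with the symmetry $\phi\to\phi+c$, static hair is excluded under broad conditions~\cite{Hui}. Babichev and Charmousis observed that a profile $\phi=qt+\psi(r)$ escapes this theorem and is compatible with a static metric~\cite{BC}. Kobayashi and Tanahashi extended their solutions to all the Horndeski theories that are also invariant under $\phi\to-\phi$~\cite{KT}.

Ogawa, Kobayashi, and Suyama~\cite{OKS} computed the odd-parity quadratic action on these backgrounds. They concluded that the solutions with constant $X:=-(\partial\phi)^2/2$ are unstable near the horizon or strongly coupled. Their argument used the Hamiltonian of the static coordinates, and Babichev {\it et al.}\ later showed that its unboundedness can be a coordinate effect~\cite{BCEL} (see also~\cite{TMM}). The conclusion was then recovered from the even-parity sector. Khoury, Trodden, and Wong~\cite{KTW} and Takahashi and Motohashi~\cite{TM} found that the Schwarzschild--de Sitter solutions with constant $X$ generically have a gradient instability. For special couplings, which admit a Kerr metric with constant $X$~\cite{CCGS}, de Rham and Zhang found a degenerate scalar cone~\cite{dRZ}.

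These results leave two ways out. The first is to let $X$ vary. The analyses of that case known to us concern spherical backgrounds, and either the odd-parity sector~\cite{TMM} or the lowest even-parity multipoles~\cite{CILN,Iteanu,KV}. The second is rotation. For generic couplings, slowly rotating solutions are known~\cite{Maselli}, rapidly rotating ones are being sought numerically~\cite{CG}, and there is no reason for them to have constant $X$. A decomposition into spherical harmonics cannot decide their stability.

The aim of this paper is to treat both possibilities without knowing the solutions. Reall showed that the characteristic polynomial of any Horndeski theory is the product of a quadratic and a quartic factor~\cite{Reall}. We obtain the quartic factor explicitly from the geometry of the surfaces $\phi={\rm const}$, the variables used also in the effective theory of Ref.~\cite{MY}. It implies an upper bound on the extrinsic curvature of these surfaces, which the field of an isolated mass cannot respect.

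The paper is arranged as follows. Section~\ref{sec:bg} gives the field equations without assuming any symmetry. Section~\ref{sec:pert} derives the dispersion relation and the stability conditions. Section~\ref{sec:app} applies them to black holes, and Sec.~\ref{sec:disc} discusses the scope of the results.

\section{Backgrounds with a timelike scalar gradient}\label{sec:bg}

\subsection{Shift and reflection symmetric theories in the unitary gauge}

We study the same theories as Ref.~\cite{OKS},
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{G_2(X)+G_4(X)R+G_{4X}\left[(\Box\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\right]\right\},\label{action}
\end{equation}
with smooth $G_2$ and $G_4$. We consider smooth solutions in a region where
\begin{equation}
X>0,\qquad G_4>0,\qquad \cH:=2(G_4-2XG_{4X})>0.\label{basic}
\end{equation}
The last two inequalities give gravitons positive gradient and kinetic energies. Their speed is $c_T=(2G_4/\cH)^{1/2}$.

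Take $\tau=\phi$ as the time coordinate, with lapse $N=(2X)^{-1/2}$, shift $N^i$, and spatial metric $\gamma_{ij}$. By the reflection symmetry we may let $\phi$ increase to the future. Define
\begin{equation}
\nu:=c_TN,\qquad m:=\sqrt{G_4\cH/2},\qquad \beta:=m\nu=NG_4,\qquad u:=\ln\beta,\qquad \Lambda:=-\frac{G_2}{2G_4}.
\end{equation}
Since $du/d\ln N=c_T^{-2}>0$, we can use $u$ in place of $X$. A prime denotes $d/du$. The function $G_4$ will enter through
\begin{equation}
\kappa:=\frac{2m'}{m}=\frac{16X^2\left(G_{4X}^2+G_4G_{4XX}\right)}{\cH^2},\qquad \lambda:=\kappa'+\kappa(1-\kappa).\label{kappa}
\end{equation}

Replacing the lapse $N$ by $\nu$ gives the effective metric of gravitons~\cite{BCEL,LNR},
\begin{equation}
\tilde g_{\mu\nu}=g_{\mu\nu}-\frac{2G_{4X}}{\cH}\partial_\mu\phi\,\partial_\nu\phi .
\end{equation}
Let $n=\nu^{-1}(\partial_\tau-N^i\partial_i)$ be the unit normal to the slices in this metric. A dot denotes $\nu^{-1}(\partial_\tau-\mathcal{L}_{\vec N})$, and
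\begin{equation}
K_{ij}:=\tfrac12\dot\gamma_{ij},\qquad P^{ij}:=K^{ij}-K\gamma^{ij},\qquad Q:=K_{ij}P^{ij}=\sigma^2-\tfrac23K^2 .
\end{equation}
Here $K$ is the trace of $K_{ij}$ and $\sigma^2$ is the squared norm of its traceless part. The unit normal and the extrinsic curvature for $g_{\mu\nu}$ are $c_Tn$ and $c_TK_{ij}$. We write $D_i$, $\cR_{ij}$, and $G_{ij}$ for the covariant derivative, Ricci tensor, and Einstein tensor of $\gamma_{ij}$. The known unitary-gauge form~\cite{GLPV13} of the action~(\ref{action}) then reads, up to a boundary term,
\begin{equation}
S=\int d\tau d^3x\,\beta\sqrt\gamma\,(Q+\cR-2\Lambda).\label{adm}
\end{equation}

\subsection{Field equations}

The first variation of~(\ref{adm}) is
\begin{equation}
\delta S=\int d\tau d^3x\,\beta\sqrt\gamma\left(\cE_u\,\delta u+\frac2\nu\cE_i\,\delta N^i+\cE^{ij}\delta\gamma_{ij}\right),\label{var}
\end{equation}
where
\begin{equation}
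\cE_u=\rho+\kappa Q-2\Lambda',\qquad \rho:=\cR-Q-2\Lambda,\qquad \cE_i=\frac1mD_j\left(mP^j{}_i\right).\label{Eu}
\end{equation}
Appendix~\ref{app:bg} gives $\cE^{ij}$ and proves the following three consequences.

The first is an identity valid for every configuration, whether or not it is a solution:
\begin{equation}
2\cW=\dot\cE_u-2(1-\kappa)K_{ij}\cE^{ij}-\frac2mD^i(m\cE_i)-4(1-\kappa)\cE_iD^iu,\label{identity}
\end{equation}
where
\begin{align}
\cW&:=\mu\dot u-\lambda P^{ij}D_iuD_ju-\kappa K^{ij}\cR_{ij}-\tfrac12(1-\kappa)\rho K,\label{W}\\
\mu&:=-\Lambda'-\Lambda''+\tfrac12\lambda Q .
\end{align}
In particular, solutions obey $\cW=0$.

The second is the conservation law associated with the shift symmetry,
\begin{equation}
\partial_\mu\left(\sqrt{-\tilde g}\,J^\mu\right)=0,\qquad J^\mu=\beta\left(\rho\,n^\mu+2\kappa P^{\mu\nu}D_\nu u\right).\label{current}
\end{equation}
Thus $\rho$ measures the density of scalar charge.

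The third relates $\rho$ to the Ricci tensor of $g_{\mu\nu}$:
\begin{equation}
\rho=4\Lambda+4R_{\mu\nu}n^\mu n^\nu+f_1(u)K\dot u+f_2(u)|Du|^2,\label{ray}
\end{equation}
with smooth functions $f_1$ and $f_2$ whose form we will not need.

\section{Perturbations of a general background}\label{sec:pert}

Ghost and gradient instabilities are determined by the terms of the quadratic action that contain two derivatives of the perturbations. In this section $\simeq$ denotes equality up to terms with fewer derivatives of the perturbations. No approximation is made on the background.

\subsection{Perturbation variables}

Multiply~(\ref{identity}) by $-\beta\sqrt\gamma\,\pi$, where $\pi$ is any function of compact support, and integrate by parts. Comparison with~(\ref{var}) gives
\begin{equation}
\delta S[\Delta\pi]=-2\int d\tau d^3x\,\beta\sqrt\gamma\,\pi\cW,\label{Delta0}
\end{equation}
where $\Delta\pi$ is the variation
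\begin{equation}
\delta u=\dot\pi+O(\pi),\qquad \delta N^i=-\nu D^i\pi+O(\pi),\qquad \delta\gamma_{ij}=2(1-\kappa)K_{ij}\pi .\label{Delta}
\end{equation}
The terms $O(\pi)$ contain no derivative of $\pi$.

This variation describes the scalar fluctuation. Indeed, bring a general perturbation $(\delta g_{\mu\nu},\delta\phi)$ to the unitary gauge by a displacement normal to the slices. Up to terms without derivatives of $\delta\phi$, this adds $-\nu\,\delta\dot\phi$ to $\delta\ln N=c_T^2\delta u$ and $N^2D^i\delta\phi$ to $\delta N^i$. These are the derivative terms of~(\ref{Delta}) for
\begin{equation}
\pi=-\frac{N}{c_T}\delta\phi .
\end{equation}
We can therefore write the unitary-gauge perturbation as $h+\Delta\pi$, where $h=(\Phi,h^i,h_{ij})$ is a perturbation of $(u,N^i,\gamma_{ij})$. The map from $(\delta g_{\mu\nu},\delta\phi)$ to $(h,\pi)$ is algebraic and invertible. It thus preserves the characteristics of the covariant field equations.

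\subsection{Quadratic action}

Equation~(\ref{Delta0}) holds for every configuration, so we may vary it once more. On a solution the variations of $\Delta$ and of the measure drop out, because they multiply field equations. Hence
\begin{equation}
S^{(2)}[h+\Delta\pi]=S^{(2)}[h]-\int d\tau d^3x\,\beta\sqrt\gamma\,\pi\left(2\,\delta\cW[h]+\delta\cW[\Delta\pi]\right).\label{S2}
\end{equation}
We evaluate the three terms in turn.

By~(\ref{adm}), the two-derivative part of $S^{(2)}[h]$ is $\int\beta\sqrt\gamma\,L_{\rm EH}[h]$. Here $L_{\rm EH}$ is the linearized Einstein--Hilbert Lagrangian on $\tilde g_{\mu\nu}$, with $\Phi$ in the role of the fractional lapse perturbation. It contains $\Phi$ only through the term $\Phi\,\delta\cR$.

Second derivatives of $h$ enter~(\ref{W}) only through the spatial curvature, so that
\begin{equation}
\delta\cW[h]\simeq-\kappa K^{ij}\delta G_{ij}-\tfrac12K\,\delta\cR .\label{Wh}
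\end{equation}
For a wave vector $k_i$, let $\perp$ denote projection onto the plane orthogonal to $k_i$. Then
\begin{equation}
\delta\cR\simeq k^2\,{\rm tr}\,h_\perp,\qquad \delta G_{ij}\simeq\tfrac12k^2\left(h_\perp-\gamma_\perp{\rm tr}\,h_\perp\right)_{ij}.\label{dG}
\end{equation}

Under~(\ref{Delta}), the quantities in~(\ref{W}) that acquire two derivatives of $\pi$ are
\begin{gather}
\delta\dot u\simeq\ddot\pi,\qquad \delta D_iu\simeq D_i\dot\pi,\qquad \delta K_{ij}\simeq D_iD_j\pi,\qquad \delta\mu\simeq\lambda P^{ij}D_iD_j\pi,\notag\\
\delta Q\simeq2P^{ij}D_iD_j\pi,\qquad \delta\cR\simeq(1-\kappa)\,\delta Q,\qquad K^{ij}\delta G_{ij}\simeq2(1-\kappa)C^{ij}D_iD_j\pi .
\end{gather}
We have introduced the cofactor matrix of $K_{ij}$,
\begin{equation}
C^{ij}:=K^i{}_kP^{kj}-\tfrac12Q\gamma^{ij},
\end{equation}
and used~(\ref{dG}) together with $C^{ij}k_ik_j=k^2\det K_\perp$. The contributions $-\frac12K\delta\cR$ and $\frac12(1-\kappa)K\delta Q$ to $\delta\cW$ cancel. What remains is
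\begin{equation}
\delta\cW[\Delta\pi]\simeq\mu\ddot\pi-2B^iD_i\dot\pi-\cS^{ij}D_iD_j\pi,
\end{equation}
with
\begin{align}
B^i&:=\lambda P^{ij}D_ju,\\
\cS^{ij}&:=\kappa\cR^{ij}+2\kappa(1-\kappa)C^{ij}+\tfrac12(1-\kappa)\rho\gamma^{ij}
-\lambda\left(\dot uP^{ij}+|Du|^2\gamma^{ij}-D^iuD^ju\right).\label{Sij}
\end{align}

Finally, the redefinition $\Phi\to\Phi-K\pi$ removes the contribution of the last term of~(\ref{Wh}). Equation~(\ref{S2}) becomes
\begin{equation}
S^{(2)}\simeq\int d\tau d^3x\,\beta\sqrt\gamma\left(L_{\rm EH}[h]+2\kappa\pi K^{ij}\delta G_{ij}[h]+\mu\dot\pi^2-2B^i\dot\pi D_i\pi-\cS^{ij}D_i\pi D_j\pi\right).\label{quad}
\end{equation}

\subsection{Dispersion relation}

Consider a plane wave with frequency $\omega$ and wave vector $k_i$ in a $\tilde g$-orthonormal frame whose time axis is $n$. The $\Phi$ equation gives ${\rm tr}\,h_\perp=0$. By~(\ref{dG}), only the transverse traceless (TT) part of $h_{ij}$ then appears in the equation for $\pi$. Since $L_{\rm EH}$ contains $\frac14(\omega^2-k^2)|h^{\rm TT}|^2$, we obtain
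\begin{equation}
(\omega^2-k^2)h^{\rm TT}_{ij}+2\kappa k^2K^{\rm TT}_{ij}\pi=0,\qquad 2z\pi+\kappa k^2K_{\rm TT}^{ij}h^{\rm TT}_{ij}=0,
\end{equation}
where $K^{\rm TT}$ is the traceless part of $K_\perp$ and
\begin{equation}
z:=\mu\omega^2+2\omega B^ik_i-\cS^{ij}k_ik_j .
\end{equation}
The other components of $h$ are fixed up to gauge by the remaining linearized Einstein equations, whose source is conserved.

The polarization orthogonal to $K^{\rm TT}_{ij}$ decouples and has $\omega^2=k^2$. The other polarization mixes with the scalar, and the two mixed modes obey
\begin{equation}
\cP(\omega,k):=(\omega^2-k^2)\left(\mu\omega^2+2\omega B^ik_i-\cS^{ij}k_ik_j\right)-\kappa^2T(k)=0,\label{disp}
\end{equation}
where
\begin{equation}
T(k):=k^4|K^{\rm TT}|^2=\tfrac12\left(P^{ij}k_ik_j\right)^2-2k^2C^{ij}k_ik_j\ \ge0 .
\end{equation}
Equation~(\ref{disp}) is the quartic factor of Ref.~\cite{Reall}, and it holds on every solution satisfying~(\ref{basic}). Appendix~\ref{app:check} checks it against known special cases.

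\subsection{Stability conditions}\label{sec:cond}

Eliminating the metric perturbation leaves the Lagrangian $\cZ|\pi|^2$, with
\begin{equation}
\cZ(\omega,k):=\frac{\cP}{\omega^2-k^2}=z+\frac{\kappa^2T(k)}{k^2-\omega^2}.
\end{equation}
Following Ref.~\cite{BCEL}, we call a point stable if {\em some} choice of time slicing and time direction gives all the short waves real frequencies and positive energies. Appendix~\ref{app:frame} shows that this requires
\begin{enumerate}
\item[(S1)] $\cZ(\theta)>0$ for some timelike covector $\theta$;
\item[(S2)] $\cZ<0$ on all nonzero covectors that annihilate some timelike vector $U$.
\end{enumerate}
Here timelike refers to $\tilde g_{\mu\nu}$. These are the conditions of positive kinetic and gradient energy, and neither refers to a coordinate system.

Write $U\propto n+V$ with $|V|<1$. For a unit wave vector $e$, condition (S2) applies at $\omega=V\cdot e$, which has $|\omega|<1$. It gives
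\begin{equation}
\kappa^2T(e)<\cS^{ij}e_ie_j+2|B|+\mu_-,\qquad \mu_-:=\max(-\mu,0).\label{dir}
\end{equation}
We average this over $e$. The average of the TT projector commutes with rotations and has trace two on the five-dimensional space of traceless symmetric tensors. Hence $\langle T\rangle=\frac25\sigma^2$. Using $C^i{}_i=-Q/2$ and $\cR=\rho+Q+2\Lambda$, we also have
\begin{equation}
\cS^i{}_i=\kappa^2Q+2\kappa\Lambda+\tfrac12(3-\kappa)\rho+2\lambda\left(K\dot u-|Du|^2\right).\label{trace}
\end{equation}
{\em Every stable point therefore satisfies}
\begin{equation}
\kappa^2\left(\tfrac15\sigma^2+\tfrac23K^2\right)<I,\qquad
I:=2\kappa\Lambda+\tfrac12(3-\kappa)\rho+2\lambda\left(K\dot u-|Du|^2\right)+6|B|+3\mu_- .\label{bound}
\end{equation}
For $\kappa\ne0$ the left-hand side is positive definite in $K_{ij}$. This is due to the mixing with the graviton. Without $T$, the coefficient of $\sigma^2$ would be $-1$ instead of $\frac15$.

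If~(\ref{bound}) is strictly reversed and $\mu>|B|$, there are exponentially growing waves. To see this, choose a direction $e$ for which~(\ref{dir}) is strictly reversed. Then $\cZ>0$ for $|\omega|<1$, so $\cP$ has no root there. For $|\omega|\ge1$ the function $z$ increases with $|\omega|$, and $\cP$ has exactly one simple root on each side. The other two roots of the quartic are complex, with ${\rm Im}\,\omega$ proportional to $k$.

When $X$ is constant, $B^i=0$ and (S1) and (S2) reduce to
\begin{equation}
\mu>0,\qquad \cS^{ij}e_ie_j>\kappa^2T(e)\quad\mbox{for every unit vector }e.\label{constX}
\end{equation}
Indeed, (S2) gives for each $e$ a frequency with $|\omega|<1$ and $z<0$. If $\mu\le0$, then $z<0$ and $\cZ<0$ for all $|\omega|>1$ as well, while $\cZ=\mu\omega^2\le0$ at $k=0$. This contradicts (S1). So $\mu>0$, and~(\ref{dir}) gives the second inequality. Conversely,~(\ref{constX}) implies (S1) and (S2) with $\theta=d\phi$ and $U=n$.

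\section{Application to hairy black holes}\label{sec:app}

\subsection{Stationary and asymptotically flat solutions}\label{sec:flat}

We write $f=O_j(r^{-a})$ if $\partial^if=O(r^{-a-i})$ for $0\le i\le j$, and similarly for $o_j$. Consider a solution defined outside a large sphere, with a $t$-independent metric
\begin{equation}
g_{tt}=-1+\frac{2M}{r}+o_3(r^{-1}),\qquad g_{ti}=o_3(r^{-1}),\qquad g_{ij}=\left(1+\frac{2\bar M}{r}\right)\delta_{ij}+o_3(r^{-1}),\label{asg}
\end{equation}
where $M>0$ and $\bar M\ge0$. The two masses need not be equal. The scalar field is
\begin{equation}
\phi=qt+\psi(\bm x),\qquad w_i:=\partial_i\psi=O_2(1),\qquad X\to X_0>0,\label{asphi}
\end{equation}
and~(\ref{basic}) holds at $X_0$. Nothing is assumed about the interior or about axial symmetry. We treat two cases:
\begin{enumerate}
\item[(a)] $G_{2XX}(X_0)\ne0$, which is the nondegenerate case;
\item[(b)] $G_2\equiv0$, $\kappa(X_0)\ne0$, and $X-X_0=o_1(r^{-1})$.
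\end{enumerate}
Case (b) includes the theory in which the stealth Schwarzschild solution was first found~\cite{BC}.

Our main result is that {\em none of these solutions is stable throughout the asymptotic region.} More precisely:
\begin{enumerate}
\item[(i)] {\em If $G_{2XX}(X_0)<0$, the scalar is a ghost at all sufficiently large $r$.}
\item[(ii)] {\em If $G_{2XX}(X_0)>0$ and $\kappa(X_0)\ne0$, or in case (b), the bound~(\ref{bound}) is strictly reversed on open sets at arbitrarily large $r$. In the former case there are waves on these sets that grow at a rate proportional to $k$.}
\item[(iii)] {\em If $\kappa(X_0)=0$ in case (a), then $X\equiv X_0$ outside a large sphere, and the scalar sound speed vanishes there in all directions.}
\end{enumerate}

\subsubsection{Asymptotic estimates}

By~(\ref{asphi}) the slices are uniformly spacelike, so frame components and Cartesian components have the same order. The falloff conditions give $K_{ij}=O_1(r^{-1})$ and $\partial u=O(r^{-1})$. The Gauss equation then gives $\cR_{ij}=O_1(r^{-2})$.

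At infinity $\rho$ tends to $-2\Lambda(X_0)$ by its definition and to $4\Lambda(X_0)$ by~(\ref{ray}). Thus $\Lambda(X_0)=0$. The equation $\cE_u=0$ reads
\begin{equation}
2(\Lambda+\Lambda')=\cR-(1-\kappa)Q=O_1(r^{-2}),\label{inv}
\end{equation}
so $\Lambda'(X_0)=0$ too. It follows that
\begin{equation}
\mu\to-\Lambda''(X_0)=\left.\frac{2c_T^4X^2G_{2XX}}{G_4}\right|_{X_0},\qquad B^i\to0,\qquad \cS^{ij}\to0 .
\end{equation}
On timelike covectors $\cZ\le(\mu+2|B|+|\cS|)\omega^2$. If $G_{2XX}(X_0)<0$ this is negative at large $r$, which proves (i).

In case (a) we can invert~(\ref{inv}) and find $u-u_0=O_1(r^{-2})$, so that $\Lambda=O(r^{-4})$. In both cases, therefore, $u-u_0=o_1(r^{-1})$, and $\Lambda$, $K\dot u$, $|Du|^2$, and $B^i$ are all $o(r^{-3})$.

The only part of the Ricci tensor of~(\ref{asg}) that is not $o(r^{-3})$ is $R_{ij}=(M-\bar M)\partial_i\partial_jr^{-1}+\cdots$. Since $n^\mu\propto\nabla^\mu\phi$, Eq.~(\ref{ray}) gives
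\begin{equation}
\rho=O(w^2r^{-3})+o(r^{-3}).\label{rhofall}
\end{equation}
Lastly, solving the definition of $X$ for $w^2:=\delta^{ij}w_iw_j$ gives
\begin{equation}
w^2=w_\infty^2+\frac{2\cM}{r}+o_1(r^{-1}),\qquad w_\infty^2:=q^2-2X_0\ge0,\qquad \cM:=Mq^2+\bar Mw_\infty^2>0 .\label{eik}
\end{equation}
This is the Hamilton--Jacobi equation for a particle attracted by the central mass.

\subsubsection{$\kappa(X_0)\neq0$}

In the situation of (ii) we have $\mu_-=O(|\rho|)$. Indeed, $\mu>0$ at large $r$ if $G_{2XX}(X_0)>0$, while in case (b) the equation $\cE_u=0$ gives $\mu=-\lambda\rho/(2\kappa)$. Hence $I=O(w^2r^{-3})+o(r^{-3})$.

Suppose that the left-hand side of~(\ref{bound}) is at most $I$ for all large $r$. The Hessian $\nabla_\mu\nabla_\nu\phi$ equals $-(c_T/N)K_{\mu\nu}$ plus terms linear in $\partial u$, and the Christoffel symbols are $O(r^{-2})$. We obtain
\begin{equation}
\partial_iw_j=O(|w|r^{-3/2})+o(r^{-3/2}).\label{dw}
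\end{equation}
This is integrable along rays, and it makes the oscillation of $\bm w$ on a sphere $O(r^{-1/2})$. Thus $\bm w$ tends uniformly to a constant vector $\bm p$.

If $\bm p=0$, Eq.~(\ref{dw}) gives $\partial_iw_j=o(r^{-3/2})$. Integrating from infinity gives $w^2=o(r^{-1})$, which contradicts~(\ref{eik}).

If $\bm p\ne0$, take a unit vector $\bm e\perp\bm p$ and the curve $d\bm x/ds=\bm w$ with $\bm x(0)=b\bm e$. Let $\epsilon_b$ be the supremum of $|\bm w-\bm p|/|\bm p|$ over $r>b/2$, so that $\epsilon_b\to0$ as $b\to\infty$. While the curve stays in $r>b/2$, it satisfies
\begin{equation}
|\bm x(s)-b\bm e-s\bm p|\le\epsilon_b|s\bm p|,\qquad r\ge(1-\epsilon_b)\sqrt{b^2+s^2p^2}.
\end{equation}
For large $b$ it therefore never leaves that region, and both of its ends go to infinity. As $\bm w$ is a gradient, Eq.~(\ref{eik}) gives
\begin{equation}
\frac{dw_i}{ds}=\tfrac12\partial_iw^2=-\frac{\cM x_i}{r^3}+o(r^{-2}).
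\end{equation}
Rescaling $s$ by $b$ and using dominated convergence, we find
\begin{equation}
\bm e\cdot\bm w\Big|_{s=-\infty}^{s=+\infty}=-\frac{2\cM}{b|\bm p|}\left[1+o(1)\right]\qquad(b\to\infty).
\end{equation}
The left-hand side is zero, because $\bm w\to\bm p$ at both ends. This is again a contradiction.

The bound~(\ref{bound}) is thus strictly reversed at arbitrarily distant points, and by continuity near them. If $G_{2XX}(X_0)>0$, then $\mu>|B|$ there and Sec.~\ref{sec:cond} gives complex frequencies. This proves (ii).

\subsubsection{$\kappa(X_0)=0$}

Now $\kappa$ and $\Lambda'$ both vanish at $u_0$, and $\Lambda''$ does not. The equation $\cE_u=0$ gives
\begin{equation}
\rho=2\Lambda'-\kappa Q=\left[2\Lambda''(X_0)+o(1)\right](u-u_0).\label{rhou}
\end{equation}
After the common factor $u-u_0$ is canceled, $\kappa/\rho$ is smooth and bounded at large $r$. In the stationary coordinates,~(\ref{current}) then takes the form
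\begin{equation}
\partial_i(f\rho\,v^i)=0,\qquad \bm v=\bm w+o(r^{-1}),\label{cons}
\end{equation}
where $f$ tends to a nonzero constant.

We first show that every distant integral curve of $\bm v$ escapes to infinity in at least one direction. Put $Y:=\bm x\cdot\bm w$. At large $r$, Eq.~(\ref{eik}) gives along such a curve
\begin{equation}
\frac{dY}{ds}=w^2+\tfrac12x^i\partial_iw^2+o(r^{-1})\ge\frac{\cM}{2r},\qquad
\left|\frac{d}{ds}\frac{r^2}{2}-Y\right|\le1,
\end{equation}
in any fixed units. These inequalities are unchanged by $(s,Y)\to(-s,-Y)$, so we may start at $r=b$ with $Y\ge0$. While $Y\le2$, $r^2$ changes at a rate of at most $6$. For large $b$ and $s\le8b/\cM$ this keeps $r$ between $b/2$ and $2b$, and $Y$ reaches $2$ within that interval. From then on $r^2/2$ increases at a rate of at least $1$, and the curve escapes. The same holds for neighboring curves.

Suppose that $\rho\ne0$ at a distant point. A small disk through that point, transverse to $\bm v$, carries a nonzero flux of~(\ref{cons}). The tube of curves through the disk carries the same flux across every sufficiently large sphere. By~(\ref{rhofall}), however, the flux through any part of a sphere is $O(r^{-1})$. This contradiction shows that $\rho\equiv0$ at large $r$.

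Equation~(\ref{rhou}) now gives $X\equiv X_0$. Hence $\kappa$, $B^i$, and $\cS^{ij}$ vanish, and $\cZ=\mu\omega^2$. This proves (iii). The degenerate cone is the one found in Ref.~\cite{dRZ}, where $X$ was assumed to be constant. Here the constancy is derived.

\subsection{Black holes with constant $X$}\label{sec:hor}

For constant $X$ we can dispense with asymptotic flatness. Assume that
\begin{equation}
\partial_X(G_2\cH)=0,\qquad \Lambda\ge0\label{branch}
\end{equation}
at the given value of $X$. These are the conditions for the theory to have a Minkowski or spatially flat de Sitter solution with that value. The first defines the branch $F(X)=0$ of Refs.~\cite{KT,OKS}.

Let $\xi$ be a Killing vector with $\xi^\mu\partial_\mu\phi$ constant. Let it have a Killing horizon on which it is future directed and near which the solution is smooth. Let $\Sigma$ be a compact connected cross section of the horizon by a slice $\phi={\rm const}$. We call this a black hole horizon if the surface gravity $\kappa_{\rm H}$ is nonnegative and the ingoing null expansion of $\Sigma$ is nonpositive at one point at least. We show that {\em the stability conditions~(\ref{constX}) fail somewhere on $\Sigma$.} No other symmetry is needed.

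Since $G_2\cH=-4\Lambda m^2$, condition~(\ref{branch}) means $\Lambda'=-\kappa\Lambda$. Let $k_1,k_2,k_3$ be the eigenvalues of $K_{ij}$, and put
\begin{equation}
E:=k_1k_2+k_2k_3+k_3k_1=-Q/2 .
\end{equation}
Then $\cE_u=0$, Eq.~(\ref{trace}), and $\cW=0$ give, respectively,
\begin{equation}
\rho=2\kappa(E-\Lambda),\qquad \cS^i{}_i=\kappa(1-\kappa)(3E-\Lambda),\qquad K_{ij}\cS^{ij}=6\kappa(1-\kappa)k_1k_2k_3 .\label{three}
\end{equation}

We also need three facts about the horizon. On it $\xi=a(c_Tn+s)$, where $s$ is the outward unit normal of $\Sigma$ in the slice and $a=N\xi^\mu\partial_\mu\phi$ is a positive constant.

First, differentiate $\xi^\mu\partial_\mu\phi={\rm const}$ along $\xi$ and use $\xi^\nu\nabla_\nu\xi^\mu=\kappa_{\rm H}\xi^\mu$. This gives
\begin{equation}
ac_TK_{ij}s^is^j=\kappa_{\rm H}\ge0 .\label{sg}
\end{equation}

Second, the outgoing expansion vanishes, and the two null expansions add up to $2c_T\,{\rm tr}_\Sigma K$, where ${\rm tr}_\Sigma K:=K-K_{ij}s^is^j$. Hence ${\rm tr}_\Sigma K\le0$ somewhere on $\Sigma$.

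Third, $\rho$ vanishes somewhere on $\Sigma$. For constant $u$, the equations $\cE_i=\cE^{ij}=0$ and the definition of $\rho$ amount to
\begin{equation}
\tilde G^{\mu\nu}+\Lambda\tilde g^{\mu\nu}=\tfrac12\rho\,n^\mu n^\nu .
\end{equation}
The vector $\xi$ is also a Killing vector of $\tilde g_{\mu\nu}$. For any Killing vector, the two-form $\tilde\epsilon_{\mu\nu\alpha\delta}\xi^\alpha\tilde R^\delta{}_\eta\xi^\eta$ is a constant multiple of the exterior derivative of the twist one-form~\cite{Wald}. Its pullback to $\Sigma$ is a nonzero constant times $\rho$ times the area form. Therefore $\oint_\Sigma\rho=0$, and $\rho$ vanishes at some point $x_0$.

Suppose now that~(\ref{constX}) holds on all of $\Sigma$, so that $\cS^{ij}$ is positive definite there. By~(\ref{three}), $\kappa\ne0$ and $E(x_0)=\Lambda$. Positivity of the trace at $x_0$ gives $\Lambda>0$ and $\kappa(1-\kappa)>0$. Positivity elsewhere then gives $E>\Lambda/3>0$ on $\Sigma$. Because $K^2=K_{ij}K^{ij}+2E$, the trace $K$ has a fixed sign on $\Sigma$ and exceeds every eigenvalue in absolute value. It follows that ${\rm tr}_\Sigma K$ and the sum of any two eigenvalues have the sign of $K$. By the second fact, this sign is negative.

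At $x_0$, order the eigenvalues as $k_1\le k_2\le k_3$. Equation~(\ref{sg}) gives $k_3\ge0$, and so $k_1,k_2<0$. Since $\cS^{ij}$ is positive definite, $K_{ij}\cS^{ij}<k_3\,\cS^i{}_i$. Inserting~(\ref{three}) with $E=\Lambda$ yields
\begin{equation}
k_3\left[2k_1k_2-k_3(k_1+k_2)\right]<0 .
\end{equation}
The first factor is nonnegative and the second is positive. This contradiction proves the claim.

The meaning of the failure follows from~(\ref{disp}). Either $\mu\le0$, so that the scalar has no positive kinetic term, or the product of the two roots $\omega^2$, which is $(\cS^{ij}e_ie_j-\kappa^2T)/\mu$, is nonpositive in some direction. In the second case one mode has an imaginary or vanishing speed.

\section{Discussion and conclusions}\label{sec:disc}

We have derived the dispersion relation~(\ref{disp}) for the theories~(\ref{action}) on an arbitrary background satisfying~(\ref{basic}). Its consequence~(\ref{bound}) limits the extrinsic curvature of the surfaces of constant $\phi$ in terms of the vacuum energy, the scalar charge, and the gradients of $X$. Far from an isolated body these sources fall off quickly, while the mass keeps bending the flow of the scalar. For $\kappa(X_0)\ne0$ this produces an instability. For $\kappa(X_0)=0$, charge conservation forces $X$ to be constant and the sound speed to vanish.

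The alternative stated in Ref.~\cite{OKS}, instability or strong coupling, was established for spherical solutions with constant $X$ in Refs.~\cite{KTW,TM}. We have shown that it holds for all the stationary solutions of Sec.~\ref{sec:flat}, whatever their spin, multipole moments, or profile of $X$. We do not construct rotating solutions for $\kappa\ne0$. The result is that any which exist with these asymptotics are unstable. Only the vacuum exterior was used, so the same applies to stars. For constant $X$ the failure occurs on the horizon, also in a de Sitter universe. It lies in the mixed scalar-tensor sector, and no change of time coordinate removes it.

Some limits should be stated. The asymptotic theorem needs $X_0>0$. It does not cover hair with $X\to0$, such as that found beyond Horndeski theory in Ref.~\cite{primary}, nor a nonzero $G_2$ with $G_{2XX}(X_0)=0$. We have not treated the branch $\cH=0$ or theories without the reflection symmetry. For asymptotically de Sitter solutions with varying $X$ we have no general theorem, although~(\ref{disp}) tests any given solution point by point. As in the earlier works, strong coupling is inferred from a vanishing sound speed and not from the cubic action.

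Finally, our statements concern the action~(\ref{action}) at arbitrarily short wavelengths. In an effective theory the growth rate is limited by the cutoff, and higher-derivative terms such as those of Ref.~\cite{scordatura} can change the dispersion relation. Within the class studied here, neither rotation nor a varying $X$ can take the place of such terms.

\appendix

\section{Background identities}\label{app:bg}

Put $\varpi^{ij}:=m\sqrt\gamma P^{ij}$. At fixed $\gamma_{ij}$ and $N^i$, the term $\beta Q$ depends on $u$ through the factor $m^2/\beta$, whose logarithmic derivative is $\kappa-1$. Varying~(\ref{adm}) then gives~(\ref{Eu}) and
\begin{equation}
\cE^{ij}=-\frac{\dot\varpi^{ij}}{m\sqrt\gamma}-G^{ij}+\frac{D^iD^j\beta-\gamma^{ij}D^2\beta}{\beta}+\left(\frac Q2-\Lambda\right)\gamma^{ij}-2K^i{}_kP^{kj}.\label{Eij}
\end{equation}

Define $\Pi:=m^2Q=[\varpi^{ij}\varpi_{ij}-\frac12(\varpi^i{}_i)^2]/\det\gamma$. Differentiating with $\dot\gamma_{ij}=2K_{ij}$ and using~(\ref{Eij}), we find
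\begin{align}
\frac{\dot\Pi}{m^2}&=\frac{2K_{ij}\dot\varpi^{ij}}{m\sqrt\gamma}+4K_{ij}K^i{}_kP^{kj}-2KQ\notag\\
&=-2K^{ij}\cR_{ij}+K\rho+\frac2\beta P^{ij}D_iD_j\beta-2K_{ij}\cE^{ij}.\label{Pidot}
\end{align}

The variation of the scalar curvature gives $\dot\cR=-2K^{ij}\cR_{ij}+(2/\nu)D_iD_j(\nu P^{ij})$. Write $\nu P^{ij}=(\nu/m)\,mP^{ij}$. From $[\ln(\nu/m)]'=1-\kappa$ and~(\ref{kappa}) we have
\begin{equation}
\frac{D_iD_j(\nu/m)}{\nu/m}=(1-\kappa)\frac{D_iD_j\beta}{\beta}-\lambda D_iuD_ju .
\end{equation}
Therefore
\begin{equation}
\dot\cR=-2K^{ij}\cR_{ij}+\frac{2(1-\kappa)}\beta P^{ij}D_iD_j\beta-2\lambda P^{ij}D_iuD_ju+\frac2mD^i(m\cE_i)+4(1-\kappa)\cE_iD^iu .\label{Rdot}
\end{equation}

Now $\cE_u=\cR-(1-\kappa)\Pi/m^2-2(\Lambda+\Lambda')$. Its $u$ derivative at fixed $\cR$ and $\Pi$ is $2\mu$, because $[(1-\kappa)/m^2]'=-\lambda/m^2$. Thus
\begin{equation}
\dot\cE_u=2\mu\dot u+\dot\cR-(1-\kappa)\dot\Pi/m^2 .
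\end{equation}
On substituting~(\ref{Pidot}) and~(\ref{Rdot}), the terms with $D_iD_j\beta$ cancel and~(\ref{identity}) follows.

Similarly, the $u$ derivative of $\beta\rho$ at fixed $\cR$ and $\Pi$ is $\beta\cE_u$. On a solution this gives
\begin{equation}
\frac{(\beta\rho)^{\displaystyle\cdot}}{\beta}+K\rho
=-\frac{2\kappa}{\beta}P^{ij}D_iD_j\beta-2\lambda P^{ij}D_iuD_ju
=-\frac{2}{\nu\beta}D_i\left(\nu\beta\kappa P^{ij}D_ju\right).
\end{equation}
The last step uses $\cE_i=0$ and $(\ln\nu^2)'=2-\kappa$. As $\sqrt{-\tilde g}=\nu\sqrt\gamma$, this is~(\ref{current}).

The trace of $\cE^{ij}=0$ and the Raychaudhuri identity for $g_{\mu\nu}$ read, respectively,
\begin{align}
\dot K+K_{ij}K^{ij}&=\Lambda-\frac\rho4-\frac\kappa2K\dot u+\frac{D^2\beta}{\beta},\label{trE}\\
\dot K+K_{ij}K^{ij}&=-R_{\mu\nu}n^\mu n^\nu-\frac{c_T'}{c_T}K\dot u+\frac{D^2N}{c_T^2N}.
\end{align}
Both right-hand sides contain $D^2u$ with unit coefficient. Their difference is~(\ref{ray}).

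\section{Analysis in a general frame}\label{app:frame}

At a given point, choose any time coordinate $t'$, with $\theta=dt'$ and $U=\partial_{t'}$. A wave of frequency $\Omega$ has the covector $\zeta-\Omega\theta$, where $\zeta\ne0$ annihilates $U$. Stability in this frame means that the slices are not characteristic, and that all the waves have real frequencies, no secular growth, and positive energies.

The response of $\pi$ to a source is the rational function $1/\cZ$ of $\Omega$. In a stable frame it decays as $\Omega^{-2}$ and has only simple real poles:
\begin{equation}
\frac1{\cZ(\zeta-\Omega\theta)}=\sum_a\frac{r_a}{\Omega-\Omega_a}.
\end{equation}
The averaged energy of a wave with Lagrangian $\cZ|\pi|^2$ is proportional to $\Omega\,\partial\cZ/\partial\Omega$~\cite{Whitham}. Positive energy therefore means $r_a\Omega_a>0$. Evaluating the sum at $\Omega=0$ and expanding it at $\Omega=\infty$, we obtain
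\begin{equation}
\frac1{\cZ(\zeta)}=-\sum_a\frac{r_a}{\Omega_a}<0,\qquad \frac1{\cZ(\theta)}=\sum_ar_a\Omega_a>0 .
\end{equation}
The same argument for the decoupled graviton, with $\omega^2-k^2$ in place of $\cZ$, shows that $\theta$ and $U$ are timelike. This proves that (S1) and (S2) are necessary.

For a static spherical metric with $g_{tt}=-A$, one finds $\tilde g^{tt}=-\mathcal F/(2G_4A)$ and $\tilde g_{tt}=-A\mathcal G/\cH$. Here $\mathcal F=2(G_4-q^2G_{4X}/A)$ and $\mathcal G=\cH+2q^2G_{4X}/A$ are the functions of Ref.~\cite{OKS}. The conditions $\mathcal F>0$ and $\mathcal G>0$ of that paper thus test the single choice $\theta=dt$, $U=\partial_t$, in agreement with Ref.~\cite{BCEL}.

\section{Comparison with known cases}\label{app:check}

On a spatially flat cosmological background with scale factor $a$ and Hubble rate $H=c_TK/3$, we have $T=B^i=0$ and $\cS^{ij}=\cS_0\gamma^{ij}$. The gradient coefficient of the curvature perturbation in Ref.~\cite{KYY} is $\mathcal F_S=a^{-1}d(a\cH^2/\Theta)/dt-2G_4$, with
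\begin{equation}
\Theta=2H\left(G_4-4XG_{4X}-4X^2G_{4XX}\right)=\frac{(1-\kappa)H\cH^2}{2G_4}.
\end{equation}
Eliminating $\dot K$ with~(\ref{trE}) gives $\mathcal F_S=9G_4\cS_0/[(1-\kappa)K]^2$. This agrees with~(\ref{quad}), including the term in $\dot u$.

Next consider the Schwarzschild--de Sitter solution with $A=1-2M/r-H^2r^2$ and constant $X$. Its slices are flat and $\rho=0$. The tangential and radial eigenvalues of $K_{ij}$ satisfy
\begin{equation}
k_t^2=\frac{1-A}{c_T^2r^2},\qquad \frac{k_r}{k_t}=\frac{H^2r^3-M}{H^2r^3+2M}.
\end{equation}
Radial scalar waves have $T=0$ and $\omega^2/k^2=2\kappa(1-\kappa)k_t^2/\mu$. The factors $\kappa$ and $1-\kappa$ are proportional to the two functions whose zeros were identified with strong coupling in Ref.~\cite{TM}.

For $G_2=-2\zeta\Lambda_{\rm b}+2\eta X$ and $G_4=\zeta+bX$, the effective cosmological constant is $\Lambda_{\rm eff}=-\eta/b$. With $y:=bX/\zeta=(1-\Lambda_{\rm b}/\Lambda_{\rm eff})/2$ one finds
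\begin{equation}
\kappa=\frac{4y^2}{(1-y)^2},\qquad \mu=\frac{8\Lambda_{\rm eff}\,y^2(1+y)}{(1-y)^3}.
\end{equation}
For $\Lambda_{\rm eff}>0$ and $y\neq0$, radial waves are healthy precisely when $1/3<\Lambda_{\rm b}/\Lambda_{\rm eff}<3$. This is the window obtained from the monopole in Ref.~\cite{BCEL}.

For a wave at an angle $\vartheta$ to the radial direction, $\cS^{ij}e_ie_j$ is linear in $\sin^2\vartheta$, and $T=\frac12(k_r-k_t)^2\sin^4\vartheta$. By concavity it suffices to impose~(\ref{constX}) on radial and tangential waves. The conditions become $\mu>0$, $0<\kappa<1$, and
\begin{equation}
2H^2r^3>M\left(\frac{3}{\sqrt{1-\kappa}}-1\right).
\end{equation}
The last inequality fails for all $r^3\le M/H^2$, a region that contains the black hole horizon, and it fails everywhere if $H=0$. This is consistent with the instability found in Refs.~\cite{KTW,TM} and with Sec.~\ref{sec:app}.

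\end{document}
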